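\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{n_{\ge0}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Inertia and Shannon capacity for graphs\\ with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inertia bound of a graph is the least number of nonnegative eigenvalues of a weighted adjacency matrix. It bounds the independence number from above. Tang, Zhang and Elphick asked whether some function of it also bounds the Shannon capacity.

We show that no such function exists: there are graphs with inertia bound $2$ and arbitrarily large Shannon capacity. We also use a forcing game on the entries of a matrix to find $n$-vertex graphs with independence number $2$ and inertia bound $\Omega(\sqrt n/\log n)$. This improves the previous bound $\Omega(n^{1/3})$ and is best possible up to a factor $O(\sqrt{\log n})$.
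\end{abstract}

\section{Introduction}
A \emph{weighted adjacency matrix} of a graph $G$ is a Hermitian matrix $A$ with $A_{uv}=0$ whenever $uv$ is not an edge; in particular its diagonal is zero. Let $\nn(A)$ be the number of nonnegative eigenvalues of $A$, and let $\nn(G)$ be the minimum of $\nn(A)$ over all these matrices. This parameter is the \emph{inertia bound}. It is at least the independence number $\alpha(G)$ \cite{Cv}, and Kwan and Wigderson \cite{KW} showed that it can be much larger.

The other well-known algebraic bounds on $\alpha(G)$, due to Lov\'asz and to Haemers, also bound the Shannon capacity $\Theta(G)=\sup_k\alpha(G^k)^{1/k}$, where $G^k$ is the $k$th strong power. The inertia bound does not, since $\nn(C_5)=2$ and $\Theta(C_5)=\sqrt5$ \cite{Lov}. It could still be that $\Theta(G)\le f(\nn(G))$ for some function $f$. Tang, Zhang and Elphick \cite[Section 4]{TZE} left this open. They proved that the Lov\'asz number can be at least $2^k$ while $\nn(G)\le k^3+1$, and that $\nn(G)$ is not bounded by a function of $\Theta(G)$.

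A second problem is how large $\nn(G)$ can be when $\alpha(G)=2$. Kwan and Wigderson conjectured that it is unbounded. This was confirmed in \cite{TZE} by $n$-vertex graphs with $\nn(G)=\Omega(n^{1/9})$. Chen and Zhang \cite{CZ} recently raised this to $\Omega(n^{1/3})$, in the paper where they prove that the random graph $G(n,1/2)$ has inertia bound of order $n/\log n$. The best upper bound is $O(\sqrt{n/\log n})$.

In this paper we settle the first problem and determine the exponent in the second. For all $h\ge2$ and $\varepsilon>0$ we construct a graph with
\[
\nn(G)=2\qquad\text{and}\qquad h-\varepsilon\le\Theta(G)\le\chi(\overline G)\le h
\]
(Theorem~\ref{thm:shannon}). So the Shannon capacity can be as large as the clique cover number allows even when the inertia bound is $2$. We then construct graphs with $\alpha(G)=2$ and $\nn(G)=\Omega(\sqrt n/\log n)$ (Theorem~\ref{thm:alpha}). A factor of order $\sqrt{\log n}$ remains between this and the upper bound.

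Our methods have parallels in the work of Butler, Grout and Hall \cite{BGH} on zero forcing for inertia sets, which does not consider either problem. They remove a set of black vertices, treat the remaining components separately, and relate the pieces to the inertia through isotropic subspaces. We use a similar decomposition into components to build matrices, rather than to rule them out. They also introduce a token game in which a matrix dictates the play of the second player. Our lower bound is phrased as a game of this kind in which entries are forced instead of vertices.

The first theorem rests on OpenAI's superexponential lower bound for multicolor Ramsey numbers \cite{OAI}, which shows that $\Theta(G)$ is not bounded by a function of $\alpha(G)$. The coloring in Section~\ref{sec:cap} is theirs, apart from the choice of parameters. What we add is a structural property of its color classes, and a proof that this property gives inertia bound at most $2$.

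Section~\ref{sec:review} reviews isotropic subspaces. Section~\ref{sec:layer} introduces layerings and builds the matrices, and Section~\ref{sec:cap} applies them to the Shannon capacity. The forcing game is given in Section~\ref{sec:game}, and Section~\ref{sec:lower} turns it into lower bounds.

We write $[h]=\{1,\ldots,h\}$, and $H[W]$ for the subgraph of $H$ induced on $W$. For a Hermitian matrix $B$ we put $|B|=(B^2)^{1/2}$, and $\|B\|_F$ is the Frobenius norm. Logarithms are natural unless a base is shown.

\section{Review of isotropic subspaces and the inertia bound}\label{sec:review}

\begin{definition}
A subspace is \emph{isotropic} for a Hermitian matrix $A$ if the form ${\bf x}^*A{\bf x}$ vanishes identically on it.
\end{definition}

Such a subspace meets the span of the eigenvectors with negative eigenvalue only in ${\bf 0}$. Its dimension is therefore at most $\nn(A)$.

In \cite{BGH} the isotropic subspace is spanned by the restrictions of a null vector to the components of the white vertices. For the inertia bound it is spanned by the coordinate vectors of an independent set. This gives the first inequality below.

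\begin{observation}\label{obs:sandwich}
For every graph, $\alpha(G)\le\nn(G)\le\chi(\overline G)$ and $\alpha(G)\le\Theta(G)\le\chi(\overline G)$.
\end{observation}

The upper bound on $\nn(G)$ is due to Alon (see \cite{KW}). Partition the vertices into cliques and give weight $1$ to the edges inside them. Each clique then contributes one nonnegative eigenvalue. The bounds on $\Theta(G)$ are Shannon's \cite{Sha}.

It will be convenient to describe $G$ through its complement $H=\overline G$, whose edges are the off-diagonal positions where $A$ must vanish. Note that $\alpha(G)\le2$ exactly when $H$ is triangle-free.

\section{Layerings and two nonnegative eigenvalues}\label{sec:layer}
In the semidefinite forcing rule, and in its generalization in \cite{BGH}, a black vertex may act on a white component without regard to its neighbors in other components. The next definition has the same form. We ask for a single \emph{label} in each component, where the forcing rule asks for a single vertex.

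\begin{definition}
A \emph{layering of height $h$} of a graph $H=(V,E)$ is a labeling $\ell:V\to[h]$ with two properties.
\begin{itemize}
\item Adjacent vertices have different labels.
\item For every vertex $v$ and every component $W$ of $H[\{u:\ell(u)<\ell(v)\}]$, all neighbors of $v$ in $W$ have the same label.
\end{itemize}
\end{definition}

Labels may go unused. A disjoint union of graphs with layerings of height $h$ again has one. The graphs with layerings are a generalization of Zykov's triangle-free graphs \cite{Zyk}.

\begin{example}
Give the vertices $a,b,c,d,e$ of a $5$-cycle the labels $1,2,3,1,3$, in cyclic order. Coloring the top layer $\{c,e\}$ black leaves the white components $\{a,b\}$ and $\{d\}$. Each black vertex has one neighbor in each component, so this is a layering of height $3$. A triangle has no layering, because its top vertex sees two labels in one component.
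\end{example}

\begin{theorem}\label{thm:two}
If $H$ has a layering, then $\overline H$ has a real weighted adjacency matrix with at most two nonnegative eigenvalues.
\end{theorem}

To prove this we place the vertices in a space with one time coordinate, so that every edge of $H$ points in an isotropic (lightlike) direction. All vertices of a layer receive the same time.

\begin{proposition}\label{prop:embed}
Let $\ell$ be a layering of $H$ of height $h$. There are real numbers $\theta_1,\ldots,\theta_h$ and linearly independent vectors ${\bf p}_v$, $v\in V$, in a Euclidean space such that
\[
\|{\bf p}_u-{\bf p}_v\|=|\theta_{\ell(u)}-\theta_{\ell(v)}|\qquad\text{for every edge $uv$ of $H$.}
\]
\end{proposition}
\begin{proof}
We use induction on $h$. For $h=1$ there are no edges, and any orthonormal vectors will do.

For $h>1$, color the vertices of label $h$ black and the others white. The white subgraph has a layering of height $h-1$, so induction gives it numbers $\theta_1,\ldots,\theta_{h-1}$ and vectors ${\bf p}_u$. Let $W_1,\ldots,W_r$ be its components, and let $E_i$ be the span of the vectors of $W_i$. No edge joins two components. We may therefore move each $E_i$ by a linear isometry and assume that these spaces are mutually orthogonal. By linear independence there is ${\bf c}_i\in E_i$ with
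\begin{equation}\label{eq:center}
2\langle{\bf c}_i,{\bf p}_u\rangle=\|{\bf p}_u\|^2\qquad\text{for all }u\in W_i.
\end{equation}

Add new orthonormal vectors, orthogonal to every $E_i$: one vector ${\bf e}_i$ for each component and one vector ${\bf f}_v$ for each black vertex. If a black vertex $v$ has neighbors in $W_i$, they share a label $a$, and we set $\tau_{vi}=\theta_a$. Otherwise we set $\tau_{vi}=0$. For a large number $R$ define
\[
\theta_h=2R,\qquad y_{vi}=2\tau_{vi}-\frac{\tau_{vi}^2}{2R},
\]
and define the new vectors by
\begin{align*}
{\bf p}'_u&={\bf p}_u+R\,{\bf e}_i &&\text{for }u\in W_i,\\
{\bf p}'_v&=\sum_{i=1}^r({\bf c}_i+y_{vi}{\bf e}_i)+z_v{\bf f}_v &&\text{for black }v.
\end{align*}
The sum in the second line stays bounded as $R\to\infty$. So for large $R$ we can choose every $z_v>0$ to make $\|{\bf p}'_v\|^2=3R^2$.

Distances inside a white component have not changed, and no two black vertices are adjacent. If $v$ is black and $u\in W_i$, then \eqref{eq:center} gives
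\begin{align*}
\|{\bf p}'_v-{\bf p}'_u\|^2
&=3R^2-2\langle{\bf c}_i,{\bf p}_u\rangle-2Ry_{vi}+\|{\bf p}_u\|^2+R^2\\
&=4R^2-2Ry_{vi}=(\theta_h-\tau_{vi})^2.
\end{align*}
When $uv$ is an edge we have $\tau_{vi}=\theta_{\ell(u)}$, so this is the required distance.

It remains to check linear independence. In a linear relation among the new vectors, the ${\bf f}_v$ coordinate shows that each black vertex $v$ has coefficient zero. Projecting onto $E_i$ then shows the same for the vertices of $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take the vectors and numbers from Proposition~\ref{prop:embed} and put
\[
A_{uv}=\|{\bf p}_u-{\bf p}_v\|^2-(\theta_{\ell(u)}-\theta_{\ell(v)})^2.
\]
This real symmetric matrix vanishes on the diagonal and on the edges of $H$. It is therefore a weighted adjacency matrix of $\overline H$. If ${\bf x}$ is real and $\sum_v x_v=0$, expanding the squares gives
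\[
{\bf x}^TA{\bf x}=-2\Big\|\sum_vx_v{\bf p}_v\Big\|^2+2\Big(\sum_vx_v\theta_{\ell(v)}\Big)^2.
\]
The ${\bf p}_v$ are linearly independent, so $A$ is negative definite on the subspace defined by $\sum_vx_v=\sum_vx_v\theta_{\ell(v)}=0$. This subspace has codimension at most $2$, and hence $\nn(A)\le2$.
\end{proof}

Negative definiteness survives small perturbations. So we may also require the matrix to be nonzero on every edge of $\overline H$, as is customary for inertia sets.

\section{Finding graphs with large Shannon capacity}\label{sec:cap}
We now answer the question of Tang, Zhang and Elphick.

\begin{theorem}\label{thm:shannon}
For every integer $h\ge2$ and every $\varepsilon>0$ there is a graph $G$ with
\[
\alpha(G)=\nn(G)=2\qquad\text{and}\qquad h-\varepsilon\le\Theta(G)\le\chi(\overline G)\le h.
\]
The value $\nn(G)=2$ is attained by a real matrix.
\end{theorem}

The proof needs an edge-coloring of a large complete graph in which every color class has a layering. We give the construction of \cite{OAI} in full, since we must verify more than the absence of monochromatic triangles.

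Its first ingredient is a strategy for hat guessing on a complete bipartite graph. Such strategies were found by Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL}. The version of polynomial size below follows Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST}.

\begin{proposition}\label{prop:hats}
Let $h\ge2$, $m=\lceil2h\log h\rceil$ and $s=m(m+1)+1$. There are maps $f,g:[h]^s\to[h]^s$ such that for all $x,y\in[h]^s$, some $d\in[s]$ satisfies $x_d=f_d(y)$ or $y_d=g_d(x)$.
\end{proposition}
\begin{proof}
Choose functions $\varphi_1,\ldots,\varphi_s:[h]^m\to[h]$ independently and uniformly at random. On a fixed set of $m+1$ words, a given $\varphi_d$ misses some value with probability at most $h(1-1/h)^{m+1}\le1/h$. There are at most $h^{m(m+1)}=h^{s-1}$ such sets. So we can fix the functions in such a way that each set of $m+1$ words is mapped onto $[h]$ by some $\varphi_d$.

Put $g_d(x)=\varphi_d(x_1,\ldots,x_m)$. For a given $y$, consider the words $z\in[h]^m$ with $\varphi_d(z)\ne y_d$ for all $d$. No $\varphi_d$ maps this set onto $[h]$, so it has at most $m$ members. List them as $z^{(1)},z^{(2)},\ldots$. Let $f_d(y)$ be the $d$th letter of $z^{(d)}$, or $1$ if the list has no $d$th member.

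If $y_d\ne g_d(x)$ for all $d$, then $(x_1,\ldots,x_m)$ equals some $z^{(d)}$. For that $d$ we have $x_d=f_d(y)$.
\end{proof}

Each color class below is regarded as a graph on all the vertices.

\begin{proposition}\label{prop:color}
Let $h$ and $s$ be as above and let $t\ge1$. For some $N$ with
\[
h^{ht}(ht+1)^{-(2s+1)h}\le N\le h^{ht},
\]
the edges of $K_N$ can be colored with $ht$ colors so that every color class has a layering of height $h$.
\end{proposition}
\begin{proof}
For $j=0,1,\ldots,h$ we construct a complete graph whose edges are colored from $[jt]$, together with a layering $\ell_c$ of height $j$ for each color $c$. Stage $0$ is a single vertex with no colors.

At stage $j\ge1$, take a maximal family ${\cal P}_j$ of $t$-subsets of $[jt]$ in which distinct members satisfy $|P\setminus Q|\ge s$. For fixed $P$, a $t$-set $Q$ is determined by $P\setminus Q$ and $Q\setminus P$, which have equal size. So at most $(ht+1)^{2s}$ sets $Q$ have $|P\setminus Q|<s$. By maximality,
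\begin{equation}\label{eq:family}
\binom{jt}{t}(ht+1)^{-2s}\le|{\cal P}_j|\le\binom{jt}{t}.
\end{equation}

For each $P\in{\cal P}_j$ take a block $V_P$ carrying a copy of stage $j-1$, with its colors renamed to be those of $[jt]\setminus P$. For $c\notin P$ the vertices of $V_P$ keep the labels $\ell_c\in[j-1]$ from this copy. For $c\in P$ they all receive the label $\ell_c=j$.

To color the edges between blocks, order ${\cal P}_j$. For each pair $P<Q$, choose distinct colors $a_1,\ldots,a_s\in Q\setminus P$ and distinct colors $b_1,\ldots,b_s\in P\setminus Q$. For $u\in V_P$ and $v\in V_Q$ put
\[
x(u)=\big(\ell_{a_1}(u),\ldots,\ell_{a_s}(u)\big),\qquad
y(v)=\big(\ell_{b_1}(v),\ldots,\ell_{b_s}(v)\big).
\]
If $\ell_{a_d}(u)=f_d(y(v))$ for some $d$, give $uv$ the color $a_d$ for one such $d$. Otherwise Proposition~\ref{prop:hats} supplies $d$ with $\ell_{b_d}(v)=g_d(x(u))$, and we give $uv$ the color $b_d$.

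We check that $\ell_c$ is a layering of the class of color $c$. An edge of this color between two blocks has $c$ in exactly one of their two sets. So one of its ends has label $j$ and the other has a smaller label. A block with $c\in P$ contains no edge of color $c$. It follows that the vertices of label $j$ are independent, and that the other vertices induce a disjoint union of color classes from stage $j-1$.

By induction, it remains only to show that a vertex of label $j$ sees at most one label in each block. Let $P<Q$ be as above.
\begin{itemize}
\item Suppose $v\in V_Q$ has label $j$ and has a neighbor in $V_P$ in color $c$. Then $c=a_d$ for a unique $d$, and every such neighbor has label $f_d(y(v))$.
\item Suppose $u\in V_P$ has label $j$ and has a neighbor in $V_Q$ in color $c$. Then $c=b_d$ for a unique $d$, and every such neighbor has label $g_d(x(u))$.
\end{itemize}
This completes stage $j$.

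The final graph has $N=\prod_{j=1}^h|{\cal P}_j|$ vertices, and $\prod_{j=1}^h\binom{jt}{t}=(ht)!/(t!)^h$. This is the largest of at most $(ht+1)^h$ multinomial coefficients whose sum is $h^{ht}$. The bounds on $N$ now follow from \eqref{eq:family}.
\end{proof}

The passage from colorings to strong powers in the next proof is classical \cite{EMT,AO}.

\begin{proof}[Proof of Theorem~\ref{thm:shannon}]
We may assume $\varepsilon<1$. Take the coloring from Proposition~\ref{prop:color} and put $k=ht$. Let $H$ be the disjoint union of its $k$ color classes, where $(v,c)$ denotes the copy of $v$ in the class of color $c$. Let $G=\overline H$.

The graph $H$ has a layering of height $h$. Hence $\chi(H)\le h$, and Theorem~\ref{thm:two} gives a real matrix showing that $\nn(G)\le2$.

Consider the $N$ vertices $\big((v,1),\ldots,(v,k)\big)$ of $G^k$, one for each vertex $v$ of $K_N$. If $u\ne v$ and $uv$ has color $c$, then $(u,c)$ and $(v,c)$ are distinct and nonadjacent in $G$. So these $N$ vertices are independent in $G^k$, and
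\begin{equation}\label{eq:cap}
\Theta(G)\ge N^{1/k}\ge h\,(ht+1)^{-(2s+1)/t}.
\end{equation}
Since $s$ depends only on $h$, the right side exceeds $h-\varepsilon$ for large $t$. In particular $G$ is not complete, so $\alpha(G)\ge2$. Observation~\ref{obs:sandwich} gives the remaining claims.
\end{proof}

\begin{corollary}
There are $n$-vertex graphs with $\nn(G)=2$ and $\Theta(G)\ge(\log n)^{1/3-o(1)}$ as $n\to\infty$.
\end{corollary}
\begin{proof}
Take $t=s\lceil\log h\rceil^2$. Then $\log(ht+1)=O(\log h)$, so \eqref{eq:cap} gives $\Theta(G)\ge(1-o(1))h$. The graph has at most $kh^k$ vertices, and $k=O(h^3\log^4h)$. The logarithm of its order is thus $O(h^3\log^5h)$.

Given $n$, choose the largest $h$ for which the graph has at most $n$ vertices, and add isolated vertices to $H$ to reach $n$. This preserves the layering and the independent set in $G^k$.
\end{proof}

\section{Forcing the entries of a matrix}\label{sec:game}
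We turn to lower bounds, where all matrices with a given pattern must be handled at once. Call a Hermitian matrix $B$ \emph{normalized} if every diagonal entry of $|B|$ is at most $1$. We first show that having few nonnegative eigenvalues produces a normalized matrix of large norm. Diagonal scaling, with a different normalization, was introduced to this subject in \cite{KW}.

\begin{proposition}\label{prop:scale}
Let $A$ be an $n\times n$ Hermitian matrix with zero diagonal and $\nn(A)\le n/2$. There is a normalized $n\times n$ matrix $B$, vanishing wherever $A$ does, with
\[
\|B\|_F^2\ge\frac{n^2}{64\,\nn(A)}.
\]
\end{proposition}
\begin{proof}
The rank $m$ of $A$ is at least $n/2$, and $A$ has an invertible principal submatrix $A'$ of order $m$. For $x\in\mathbb R^m$ let $B(x)=DA'D$, where $D={\rm diag}(e^{x_1},\ldots,e^{x_m})$, and put
\[
\psi(x)=\log\tr|B(x)|-\frac2m\sum_ux_u.
\]
This function is smooth because $B(x)$ is invertible. It is bounded below because $\tr|B(x)|\ge m|\det B(x)|^{1/m}$.

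At an invertible $B$, the derivative of $\tr|B|$ in a Hermitian direction $X$ is $\tr({\rm sgn}(B)X)$. Therefore
\[
\frac{\partial\psi}{\partial x_u}=\frac{2\,|B(x)|_{uu}}{\tr|B(x)|}-\frac2m.
\]
The function $\psi(x)+\frac2m\sqrt{1+\|x\|^2}$ attains a minimum. At that point every partial derivative of $\psi$ is at most $2/m$, so $|B(x)|_{uu}\le\frac2m\tr|B(x)|$ for all $u$. Let $B$ be the positive multiple of this $B(x)$ with $\tr|B|=m/2$. It is normalized.

Since $B$ has trace zero, its positive eigenvalues sum to $m/4$. By interlacing and Sylvester's law of inertia there are at most $\nn(A)$ of them. The Cauchy--Schwarz inequality gives $\|B\|_F^2\ge m^2/(16\,\nn(A))$. Restoring the deleted rows and columns as zeros finishes the proof.
\end{proof}

The game will show that the large entries of a normalized matrix can be located from a short list of tokens. Fix $n\ge24$, and put $J=\lceil\log_4n\rceil$ and $\delta_j=2^{-j}$. Let ${\cal C}$ be the set of $2n\times2n$ positive semidefinite Hermitian matrices whose diagonal entries are at most $1$.

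For a pair $e=\{u,v\}\subseteq[n]$ with $u<v$, write $Z(e)=Z_{u,n+v}$ for $Z\in{\cal C}$, and $B_e=B_{uv}$. If $B$ is normalized, then $|B|+B$ and $|B|-B$ are positive semidefinite, and so
\begin{equation}\label{eq:block}
\begin{pmatrix}|B|&B\\B&|B|\end{pmatrix}\in{\cal C}.
\end{equation}
In particular $|B_e|\le1$ for every pair $e$.

\begin{definition}
A \emph{token} is a triple $(e,j,w)$ consisting of a pair $e$, an integer $0\le j\le J$, and a point $w\in\delta_j(\mathbb Z+i\mathbb Z)$ with real and imaginary parts in $[-1,1]$.

For a set $F$ of tokens, ${\cal C}(F)$ is the set of $Z\in{\cal C}$ with $|Z(e)-w|\le\delta_j$ for all $(e,j,w)\in F$. If this set is nonempty, the matrix \emph{forced} by $F$ is the maximizer $Z_F$ on ${\cal C}(F)$ of
\[
\Phi(Z)=\log\det(I+Z).
\]
\end{definition}

The maximizer exists and is unique, as ${\cal C}(F)$ is compact and convex and $\Phi$ is strictly concave. The number of possible tokens is at most $\frac{n^2}2\sum_{j\le J}9\cdot4^j\le24n^3\le n^4$.

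\bigskip\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Entry Forcing Game} -- White holds a normalized matrix $B$. Black holds a set $F$ of tokens, initially empty. There are rounds $j=0,1,\ldots,J$, and in round $j$ the following steps are repeated.
\begin{itemize}
\item Black displays the forced matrix $Z_F$. This is free.
\item If $|Z_F(e)-B_e|\le3\delta_j$ for every pair $e$, the round ends.
\item Otherwise White names a pair $e$ where this fails, and a token $(e,j,w)$ with $|w-B_e|\le\delta_j$. Black adds the token to $F$ and pays $\delta_j^2$.
\end{itemize}
}}\bigskip

White can always find $w$ by rounding $B_e$. The matrix \eqref{eq:block} lies in ${\cal C}(F)$ throughout the game, so $Z_F$ is always defined.

In \cite{BGH} the quantity tracked during play is the dimension of a space of null vectors, and each token lowers it by at most one. Here we track $\Phi(Z_F)$, and each token lowers it by at least a fixed multiple of its price.

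The log-determinant was used for online prediction of matrix entries by Christiano \cite{Chr}. A related entropy descent appears in work on the restricted isometry property \cite{BIK}.

\begin{theorem}\label{thm:game}
However White plays, the game ends and Black pays at most $12n$.
\end{theorem}
\begin{proof}
Suppose that adding $(e,j,w)$ changes the forced matrix from $Z$ to $Z'$, and put $\Delta=Z'-Z$. We have $|Z'(e)-B_e|\le2\delta_j$ and $|Z(e)-B_e|>3\delta_j$. Thus $|\Delta(e)|>\delta_j$.

Let $\phi(\lambda)=\Phi(Z+\lambda\Delta)$ for $0\le\lambda\le1$. The segment from $Z$ to $Z'$ lies in the set on which $Z$ maximizes $\Phi$, so $\phi'(0)\le0$. With $M=I+Z+\lambda\Delta$ and $X=M^{-1/2}\Delta M^{-1/2}$ we have $\phi''(\lambda)=-\|X\|_F^2$. Since $\Delta=M^{1/2}XM^{1/2}$, every entry of $\Delta$ satisfies
\[
|\Delta_{ab}|\le\sqrt{M_{aa}M_{bb}}\,\|X\|_F\le2\|X\|_F.
\]
Hence $\phi''\le-\delta_j^2/4$ on $[0,1]$, and $\Phi(Z')\le\Phi(Z)-\delta_j^2/8$.

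On ${\cal C}$ we have $0\le\Phi\le2n\log2$, where the upper bound is Hadamard's inequality. The total payment is therefore at most $16n\log2<12n$. Each token costs at least $\delta_J^2$, so the game ends.
\end{proof}

For each $F$ with ${\cal C}(F)\ne\emptyset$ and each $j$, define the set of pairs
\[
T(F,j)=\{e:|Z_F(e)|>3\delta_j\}.
\]
This set depends only on $F$ and $j$, and not on White's matrix. The rule for ending a round gives the following.

\begin{observation}\label{obs:forced}
If Black holds $F_j$ at the end of round $j$, then
\[
\{e:|B_e|>6\delta_j\}\subseteq T(F_j,j)\subseteq\{e:B_e\ne0\}.
\]
\end{observation}

\section{Finding lower bounds for the inertia bound}\label{sec:lower}
If $B$ vanishes on the edges of $H$, then $H$ avoids every set $T(F_j,j)$. A random graph is unlikely to avoid any large set that is described by few tokens. This type of union bound was used for minrank in \cite{GRW,ABGMM}, where sparse bases serve as the short descriptions.

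\begin{proposition}\label{prop:spread}
Let $n\ge24$ and $0<\gamma\le1$. Let $H$ be a random graph on $[n]$, with any distribution, such that
\begin{equation}\label{eq:spread}
\Pr\big(E(H)\cap T=\emptyset\big)\le2e^{-\gamma|T|}\qquad\text{for every set $T$ of pairs.}
\end{equation}
Then with probability at least $1-4/n$ we have $\nn(\overline H)\ge\gamma n/(2\cdot10^6\log n)$.
\end{proposition}
\begin{proof}
Put $L=(\log n)/\gamma\ge1$. Call $(F,j)$ \emph{large} if $|T(F,j)|\ge(5|F|+2)L$. There are at most $n^{4r}$ sets of $r$ tokens and at most $n$ values of $j$. So the probability that $H$ avoids $T(F,j)$ for some large $(F,j)$ is at most
\[
\sum_{r\ge0}n\cdot n^{4r}\cdot2n^{-5r-2}\le\frac4n.
\]
Fix an $H$ for which this does not happen. Let $A$ be a weighted adjacency matrix of $\overline H$. We may assume $\nn(A)\le n/2$, as otherwise it already satisfies the bound.

Give White the matrix $B$ from Proposition~\ref{prop:scale}. Suppose that Black buys $N_j$ tokens in round $j$ and ends that round with $F_j$. By Observation~\ref{obs:forced}, the set $T_j=T(F_j,j)$ contains no edge of $H$. Hence $|T_j|<(5|F_j|+2)L$. Theorem~\ref{thm:game} gives
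\[
\sum_j\delta_j^2|F_j|\le\sum_iN_i\sum_{j\ge i}\delta_j^2\le\frac43\sum_iN_i\delta_i^2\le16n,
\]
and therefore $\sum_j\delta_j^2|T_j|\le(80n+3)L$.

The pairs with $|B_e|\le6\delta_J$ contribute at most $36\delta_J^2\binom n2\le18n$ to $\sum_e|B_e|^2$. For any other pair, let $j$ be least with $|B_e|>6\delta_j$. Then $j\ge1$, so $|B_e|\le12\delta_j$, and $e\in T_j$ by Observation~\ref{obs:forced}. It follows that
\[
\|B\|_F^2=2\sum_e|B_e|^2\le36n+288(80n+3)L\le24000\,nL.
\]
Comparing this with Proposition~\ref{prop:scale} gives $\nn(A)\ge n/(64\cdot24000\,L)$.
\end{proof}

For $H=G(n,1/2)$ this recovers the order $n/\log n$ already established by Chen and Zhang \cite{CZ}. What we need is that the proposition allows small $\gamma$ and dependent edges. It can then be applied after all copies of a clique have been destroyed.

\begin{theorem}\label{thm:alpha}
For every $k\ge2$ there is $c_k>0$ such that, for all $n\ge2$, some $n$-vertex graph has
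\[
\alpha(G)\le k\qquad\text{and}\qquad\nn(G)\ge c_k\frac{n^{k/(k+2)}}{\log n}.
\]
\end{theorem}

We use the deletion method of Krivelevich \cite{Kri}, with the disjointness estimate of Erd\H os and Tetali \cite{ET}. The same bound is known with minrank in place of $\nn$ \cite{Hav,ABGMM}.

\begin{proof}
By decreasing $c_k$ we may assume $n\ge24$. Put $r=\binom{k+1}2$, so that $r-1=(k-1)(k+2)/2$. Choose $0<c<1$ with $2e^2rc^{r-1}\le1$, and let $q=cn^{-2/(k+2)}$.

In the random graph $\Gamma=G(n,q)$ choose, by any fixed rule, a maximal family of edge-disjoint copies of $K_{k+1}$. Delete all their edges, and call the result $H$. By maximality $H$ contains no $K_{k+1}$, so $\alpha(\overline H)\le k$.

To verify \eqref{eq:spread}, fix a nonempty set $T$ of pairs and put $\mu=q|T|$. By Chernoff's bound, $\Gamma$ has at most $\mu/2$ edges in $T$ with probability at most $e^{-\mu/8}$. If it has more and $H$ has none, then $\Gamma$ contains $z=\lceil\mu/(2r)\rceil$ edge-disjoint copies of $K_{k+1}$, each with an edge in $T$.

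The expected number of copies of $K_{k+1}$ with an edge in $T$ is
\[
\nu\le|T|\,n^{k-1}q^r=c^{r-1}\mu.
\]
Edge-disjoint copies appear independently. So the probability of finding $z$ of them is at most
\[
\frac{\nu^z}{z!}\le\Big(\frac{e\nu}z\Big)^z\le(2erc^{r-1})^z\le e^{-\mu/(2r)}.
\]
As $r\ge3$, the two probabilities sum to at most $2e^{-\mu/(3r)}$. Thus \eqref{eq:spread} holds with $\gamma=q/(3r)$, and Proposition~\ref{prop:spread} shows that $G=\overline H$ has the required property with positive probability.
\end{proof}

For large $k$ this improves the exponent $1-O(\log\log k/\log k)$ obtained in \cite{TZE} to $1-2/(k+2)$. For $k=2$ it gives the correct exponent.

\begin{corollary}\label{cor:alpha}
There are constants $c,C>0$ such that, for all large $n$,
\[
c\,\frac{\sqrt n}{\log n}\le\max\{\nn(G):|V(G)|=n,\ \alpha(G)=2\}\le C\sqrt{\frac n{\log n}}.
\]
\end{corollary}
\begin{proof}
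The lower bound is Theorem~\ref{thm:alpha} with $k=2$. For large $n$ that graph has $\nn(G)>1$, so it is not complete and $\alpha(G)=2$.

For the upper bound, every triangle-free graph on $m$ vertices has an independent set of size $\Omega(\sqrt{m\log m})$ \cite{AKS}. Removing such sets from $\overline G$ repeatedly gives $\chi(\overline G)=O(\sqrt{n/\log n})$. Now apply Observation~\ref{obs:sandwich}.
\end{proof}

We have not closed the gap in Corollary~\ref{cor:alpha}. By Proposition~\ref{prop:spread}, the upper bound would be attained if some random triangle-free graph satisfied \eqref{eq:spread} with $\gamma$ of order $\sqrt{(\log n)/n}$. We do not know whether such a distribution exists.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980).

\bibitem{ABGMM} N. Alon, I. Balla, L. Gishboliner, A. Mond and F. Mousset, The minrank of random graphs over arbitrary fields, arXiv:1809.01873.

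\bibitem{ABST} N. Alon, O. Ben-Eliezer, C. Shangguan and I. Tamo, The hat guessing number of graphs, \emph{J. Combin. Theory Ser. B} 144 (2020).

\bibitem{AO} N. Alon and A. Orlitsky, Repeated communication and Ramsey graphs, \emph{IEEE Trans. Inform. Theory} 41 (1995).

\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568.

\bibitem{BGH} S. Butler, J. Grout and H. T. Hall, Zero forcing for inertia sets, arXiv:1211.4618.

\bibitem{BHKL} S. Butler, M. Hajiaghayi, R. Kleinberg and T. Leighton, Hat guessing games, \emph{SIAM J. Discrete Math.} 22 (2008).

\bibitem{CZ} Z. Chen and X.-D. Zhang, The order of the inertia bound for random graphs, arXiv:2611.27000.

\bibitem{Chr} P. Christiano, Online local learning via semidefinite programming, \emph{Proc. 46th ACM Symposium on Theory of Computing} (2014).

\bibitem{Cv} D. Cvetkovi\'c, Graphs and their spectra, \emph{Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.} (1971).

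\bibitem{EMT} P. Erd\H os, R. J. McEliece and H. Taylor, Ramsey bounds for graph products, \emph{Pacific J. Math.} 37 (1971).

\bibitem{ET} P. Erd\H os and P. Tetali, Representations of integers as the sum of $k$ terms, \emph{Random Structures Algorithms} 1 (1990).

\bibitem{GRW} A. Golovnev, O. Regev and O. Weinstein, The minrank of random graphs, arXiv:1607.04842.

\bibitem{Hav} I. Haviv, On minrank and forbidden subgraphs, \emph{ACM Trans. Comput. Theory} 11 (2019).

\bibitem{Kri} M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} 7 (1995).

\bibitem{KW} M. Kwan and Y. Wigderson, The inertia bound is far from tight, \emph{Bull. Lond. Math. Soc.} (2024), arXiv:2312.04925.

\bibitem{Lov} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979).

\bibitem{OAI} OpenAI, \emph{Ten advances in mathematics and theoretical computer science}, chapter on multicolor Ramsey numbers, 2026.

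\bibitem{Sha} C. E. Shannon, The zero error capacity of a noisy channel, \emph{IRE Trans. Inform. Theory} 2 (1956).

\bibitem{TZE} Q. Tang, S. Zhang and C. Elphick, Inertia, independence and expanders, arXiv:2505.07305.

\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949).

\end{thebibliography}
\end{document}
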